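\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\bU}{\mathbf U}
\newcommand{\bc}{\mathbf c}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Stochastic Nernst-Planck-Navier-Stokes equations: a short proof]
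{A short proof of global well-posedness and enhanced dissipation for the 2D
stochastic Nernst-Planck-Navier-Stokes equations with transport noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two theorems of Lin, Liu and Wang on the 2D
Nernst-Planck-Navier-Stokes equations with transport noise. Global solutions
are obtained from the zero solution by finitely many applications of the
contraction principle. Enhanced dissipation follows from a single
supermartingale, built from the energy plus the energy of the low Fourier modes.
The argument also removes the smallness assumption on the concentrations, and
the noise that produces a prescribed decay rate no longer depends on the size
of the data.
\end{abstract}

\maketitle

MSC Subject Classifications: 35Q35, 35R60, 60H15, 76F25\\

Keywords: electrodiffusion, transport noise, method of continuity, enhanced
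dissipation, Lyapunov functional

\section{Introduction}

\subsection{The Nernst-Planck-Navier-Stokes system}
Ions dissolved in a fluid diffuse, are carried by the flow, and drift in the
electric field that they create. That field in turn exerts a force on the
fluid. For two species with valences $z_1=1$, $z_2=-1$ and a common diffusivity
$D>0$, in a fluid of viscosity $\nu>0$, this coupling is modeled by the
Nernst-Planck-Navier-Stokes (NPNS) system for the concentrations $c_1,c_2$, the
velocity $u$ and the potential $\Phi$.

For the deterministic two-species system we refer to \cite{Ry,Sch}, and for
arbitrary valences and diffusivities in two dimensions to \cite{CI}.
Well-posedness and ergodicity under an additive random force on the fluid were
studied in \cite{AHL}.

\subsection{Transport noise and enhanced dissipation}
Lin, Liu and Wang \cite{LLW} considered the NPNS system on the two-dimensional
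torus with a Stratonovich transport noise:
\begin{equation}\label{npns}
\begin{split}
dc_i&=\big(D\Delta c_i-u\cdot\nabla c_i+z_iD\,\nabla\cdot(c_i\nabla\Phi)\big)\,dt
 +\sum_j b_j\cdot\nabla c_i\circ dW^j,\qquad i=1,2,\\
du&=\big(\nu\Delta u-\Pi(u\cdot\nabla u+\rho\nabla\Phi)\big)\,dt
 +\sum_j\Pi(\theta_j\cdot\nabla u)\circ dW^j,\\
\nabla\cdot u&=0,\qquad -\Delta\Phi=\rho=c_1-c_2 .
\end{split}
\end{equation}
Here $b_j,\theta_j$ are divergence-free fields and $\Pi$ is the Leray
projection. They proved that \eqref{npns} is globally well-posed. They also
proved that a suitable noise makes solutions decay at any prescribed exponential
rate, provided the concentrations start close to their means. We reprove both
theorems, the second in a stronger form.

In \cite{LLW}, solutions are constructed through a cut-off system, Galerkin
approximation, tightness, Skorokhod's representation and the Yamada-Watanabe
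theorem. One could instead invoke the local existence theorem and blow-up
criterion of Agresti and Veraar \cite{AV}, which rest on their theory of
critical stochastic evolution equations. We use neither route. The only
existence result we quote is the textbook one for \emph{linear} equations.
Transport noise cancels in the energy identity, so the linear solution operator
obeys deterministic bounds on almost every path. A contraction in
$L^\infty(\Omega)$ then shows that if one initial datum has a solution, so does
every datum within a distance $\delta$ of it. An \emph{a priori} estimate makes
$\delta$ uniform along the segment from $0$ to $U_0$, and we reach $U_0$ in
finitely many steps. No approximate system appears.

Enhancement of dissipation by mixing flows was characterized in \cite{CKRZ}.
For transport noise, see \cite{GY,FGL,LTZ} for passive scalars, Luo \cite{Luo}
for the Navier-Stokes equations, and \cite{Ag,ZWW} for recent nonlinear
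results. The proof in \cite{LLW} follows \cite{Luo}. It writes the system in
mild form, imports estimates on stochastic convolutions and on the
It\^o-Stratonovich corrector, shows that the mean energy contracts over unit
time intervals, and concludes with the Borel-Cantelli lemma. We replace these
steps with one differential inequality. Let $\cE$ be the energy and $\cE_M$ the
energy of the modes $|l|\le M$. Diffusion damps $\cE-\cE_M$ quickly, and the
noise damps $\cE_M$ quickly on average. Hence $\cE+\cE_M$, times an explicit
exponential factor, is a local supermartingale. The maximal inequality gives
both the almost sure decay and the moment bound.

Several ingredients are borrowed. From \cite{LLW} we take the use of
non-negativity to obtain the $L^2$ bound \eqref{cbound}. The electrostatic
energy in Section~\ref{sec:global} is standard in the deterministic theory
\cite{Ry,Sch,CI}. The exponential weight in Section~\ref{sec:pert} is the usual
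one for the 2D stochastic Navier-Stokes equations \cite{Schm,MS}, and the
perturbation of large solutions is classical, see for instance \cite{PRST}.
High-frequency noises of the kind used here, and the limit of their corrector,
come from \cite{Ga,FL,Luo}. It\^o's formula for individual Fourier modes is
used for passive scalars in \cite{Ga,LTZ}, the latter being the closest earlier
argument that avoids the mild form. Separating low from high frequencies is an
idea found in \cite{CKRZ}, augmented energies are familiar from hypocoercivity
\cite{BCZ}, and supermartingale proofs of stability are classical \cite{Kh}.
What we contribute is the way these are combined: continuation in
$L^\infty(\Omega)$ and the functional $\cE+\cE_M$.

\subsection{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting and states the two theorems.
Section~\ref{sec:pert} contains uniqueness and the perturbation argument.
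Non-negativity, the \emph{a priori} estimates and global existence are proved
in Section~\ref{sec:global}, and enhanced dissipation in
Section~\ref{sec:enh}. The Appendix states the linear existence theorem and
proves the version of It\^o's formula that we need.

\section{Preliminaries and main results}\label{sec:prelim}

\subsection{Preliminaries}
Constants $C$ depend only on $\nu$ and $D$, and any further dependence is shown
by a subscript. We put $\mu=\min\{\nu,D\}$.

Give $\T^2=\mathbb R^2/2\pi\Z^2$ its normalized Lebesgue measure, so that the
functions $e_k=e^{ik\cdot x}$ are orthonormal and the Poincar\'e constant is
$1$. We write $\|\cdot\|$ for the $L^2$ norm, $\ip\cdot\cdot$ for the inner
product or duality pairing, and $\bar f=\int f$. Let $H$ be the space of
divergence-free $L^2$ fields of mean zero, $\Pi$ the orthogonal projection onto
$H$, and $V=H\cap H^1$. For $U=(u,c_1,c_2)$ we use the spaces
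\[
\cH=H\times L^2\times L^2,\qquad \cV=V\times H^1\times H^1,\qquad
X_T=C([0,T];\cH)\cap L^2(0,T;\cV),
\]
with $\|U\|_\cV^2=\|U\|^2+\|\nabla U\|^2$. To each $U\in\cH$ we attach
$\rho=c_1-c_2$ and $\Phi=(-\Delta)^{-1}(\rho-\bar\rho)$. The Ladyzhenskaya and
Sobolev inequalities give
\begin{equation}\label{sob}
\|U\|_{L^4}^2\le C\|U\|\,\|U\|_\cV,\qquad
\|\nabla\Phi\|_{L^4}\le C\|\rho\|,\qquad
\|\nabla\Phi\|_{L^\infty}\le C\|\rho\|_{H^1}.
\end{equation}
In particular $X_T\subset L^4(0,T;L^4)$.

Let $AU=(\nu\Delta u,D\Delta c_1,D\Delta c_2)$. For
$\psi=(\varphi,\phi_1,\phi_2)\in\cV$, define the bilinear map $B$ by
\[
\ip{B(U,U')}{\psi}=\int (u\cdot\nabla\varphi)\cdot u'-\rho'\,\nabla\Phi\cdot\varphi
+\sum_{i=1}^2c_i'\,(u-z_iD\nabla\Phi)\cdot\nabla\phi_i ,
\]
where primed quantities belong to $U'$. H\"older's inequality yields
\begin{equation}\label{Bbound}
\|B(U,U')\|_{\cV^*}\le C\|U\|_{L^4}\|U'\|_{L^4},\qquad
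|\ip{B(U,U')}{\psi}|\le C\|U\|\,\|U'\|\,\|\psi\|_{W^{1,\infty}}.
\end{equation}

Let $W^j$ be independent real Brownian motions on a stochastic basis
$(\Omega,\cF,(\cF_t),\Pb)$ with the usual conditions. Assume that the
divergence-free fields $b_j,\theta_j$ satisfy
\begin{equation}\label{noise}
\sum_j\big(\|b_j\|_{L^\infty}^2+\|\theta_j\|_{L^\infty}^2\big)<\infty ,
\end{equation}
and set
$\cL_jU=(\Pi(\theta_j\cdot\nabla u),\,b_j\cdot\nabla c_1,\,b_j\cdot\nabla c_2)$.
For $w,w'\in\cV$ we have
\begin{equation}\label{skew}
\ip{\cL_jw}{w'}=-\ip{w}{\cL_jw'},\qquad
\ip{\cL_j^2w}{w'}=-\ip{\cL_jw}{\cL_jw'},
\end{equation}
the second identity being the definition of $\cL_j^2:\cV\to\cV^*$. As in
\cite{LLW}, system \eqref{npns} is understood in the It\^o form
\begin{equation}\label{ito}
dU=\Big(AU+\frac12\sum_j\cL_j^2U+B(U,U)\Big)dt+\sum_j\cL_jU\,dW^j .
\end{equation}

\begin{definition}\label{def}
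A \emph{solution on $[0,T]$} is an adapted process with paths in $X_T$ that
satisfies the integral form of \eqref{ito} in $\cV^*$ almost surely. A
\emph{global pathwise solution} is a process which, for every $T>0$, is a
solution on $[0,T]$ and belongs to $L^2(\Omega;X_T)$.
\end{definition}

Testing \eqref{ito} against $\psi\in\cV$ gives the identities of
\cite[Definition 2.1]{LLW}. Testing against $(0,1,0)$ and $(0,0,1)$ shows that
$\bar c_1$ and $\bar c_2$ do not depend on time. We call an initial datum
$U_0=(u_0,c_1(0),c_2(0))$ \emph{admissible} if it is an $\cF_0$-measurable
element of $L^2(\Omega;\cH)$ and, almost surely,
\[
c_1(0)\ge0,\qquad c_2(0)\ge0,\qquad \bar c_1=\bar c_2=:\bar c .
\]
The last condition is forced by the equation $-\Delta\Phi=\rho$ on the torus,
and is therefore also in force in \cite{LLW}. For a solution with admissible
datum we write
\[
\bc=(c_1-\bar c,\,c_2-\bar c),\qquad \bU=(u,\bc),\qquad \cE(t)=\|\bU(t)\|^2 .
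\]

\subsection{Main results}
The first theorem is \cite[Theorem 2.2]{LLW}.

\begin{theorem}[Global well-posedness]\label{thm:wp}
Assume \eqref{noise}. For every admissible $U_0$, system \eqref{npns} has a
unique global pathwise solution with $U(0)=U_0$.
\end{theorem}

The second theorem concerns the noise of \cite{Luo,LLW}. Write
$\Z^2_0=\Z^2\setminus\{0\}$ as the disjoint union of $\Z^2_+$ and $-\Z^2_+$.
For $k\in\Z^2_+$ let $a_{k}=a_{-k}=k^\perp/|k|$, and for $k\in\Z_0^2$ let
$\sigma_k=a_ke_k$. Fix $\gamma>0$. For $N\in\mathbb N$ define $\zeta_k\ge0$ by
\begin{equation}\label{zeta}
\zeta_k^2=\frac{\chi(k/N)}{\sum_{k'\in\Z^2_0}\chi(k'/N)},\qquad
\chi(\xi)=|\xi|^{-2\gamma}\mathbf 1_{\{1\le|\xi|\le2\}} .
\end{equation}
All three equations are driven by the random field
$\sqrt{2\kappa}\sum_k\zeta_k\sigma_k\widehat W^k$, with $\kappa>0$. Here the
real and imaginary parts of $\widehat W^k$, $k\in\Z^2_+$, are independent
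standard Brownian motions, and $\widehat W^{-k}$ is the conjugate of
$\widehat W^k$. In real form, $b_j=\theta_j$ runs through the fields
\begin{equation}\label{special}
\sqrt{2\kappa}\,\zeta_k(\sigma_k+\sigma_{-k}),\qquad
i\sqrt{2\kappa}\,\zeta_k(\sigma_k-\sigma_{-k}),\qquad k\in\Z^2_+ ,
\end{equation}
of which finitely many are nonzero.

\begin{theorem}[Enhanced dissipation]\label{thm:ed}
Let $\lambda>0$ and $p\ge1$. There are $\kappa$, $N$ and $K$, depending only on
$\lambda,p,\nu,D,\gamma$, with the following property. For the noise
\eqref{special} and every admissible $U_0$, almost surely,
\[
\cE(t)\le \Xi\,e^{K(1+\cE(0))^2}\,e^{-\lambda t}\,\cE(0)
\qquad\text{for all }t\ge0,
\]
where $\Xi>0$ is a random variable with $\E\,\Xi^p\le2$.
\end{theorem}

\begin{remark}
If $\|u_0\|+\|c_1(0)\|+\|c_2(0)\|\le L$, then $\cE(0)\le L^2$, so the prefactor
is at most $\Xi e^{K(1+L^2)^2}$ and has a finite $p$-th moment. This gives
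\cite[Theorem 2.3]{LLW}. That theorem assumes in addition that $\|\bc(0)\|^2$
is below a fixed multiple of $\nu D$, and it lets the noise depend on $L$.
\end{remark}

\section{Analysis of the perturbed system}\label{sec:pert}

Throughout this section $T>0$ is fixed.

\subsection{Pathwise estimates for the linear system}
Consider
\begin{equation}\label{lin}
dw=\Big(Aw+\frac12\sum_j\cL_j^2w+f\Big)dt+\sum_j\cL_jw\,dW^j,\qquad w(0)=w_0 .
\end{equation}
By Theorem~\ref{thm:lin}, it has a unique solution $w=S(w_0,f)$ when $w_0$ and
$f$ are square integrable. Now let $w$ be any adapted solution with paths in
$X_T$, where $f$ has paths in $L^2(0,T;\cV^*)$. Apply Lemma~\ref{lem:ito} with
$\beta(r)=r^2$ to each scalar component of $w$. By \eqref{skew}, the stochastic
integral vanishes and the It\^o term cancels the corrector. Thus, almost
surely, $\|w\|^2$ is absolutely continuous and
\begin{equation}\label{energy}
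\frac d{dt}\|w\|^2=2\ip{Aw+f}{w}.
\end{equation}
The same identity holds separately for the velocity and for each concentration.

Given a non-negative $g\in L^1(0,T)$, put
$h(t)=\exp\big(-\int_0^t(2\mu+g)\,ds\big)$ and define the norms
\[
[w]_g^2=\sup_{t\le T}\Big\{h(t)\|w(t)\|^2
+\int_0^th\big(\mu\|w\|_\cV^2+g\|w\|^2\big)ds\Big\},\qquad
|f|_g^2=\frac1\mu\int_0^Th\|f\|_{\cV^*}^2\,ds .
\]
The norm $[\,\cdot\,]_g$ is equivalent to that of $X_T$, with constants
controlled by $\mu$, $T$ and $\|g\|_{L^1}$. The estimates below hold path by
path, so $g$ may be random.

\begin{lemma}\label{lem:weight}
There is a constant $C_1=C_1(\nu,D)$ such that the following hold.
\begin{enumerate}
\item[(a)] A solution of \eqref{lin} satisfies $[w]_g\le\|w_0\|+|f|_g$ almost
surely.
\item[(b)] If $g\ge C_1\|v\|_{L^4}^4$, then $|B(v,w)|_g\le\frac14[w]_g$ and
$|B(w,v)|_g\le\frac14[w]_g$ for all $w\in X_T$.
\item[(c)] $|B(w,w')|_g\le C\,h(T)^{-1/2}[w]_g[w']_g$ for all $w,w'\in X_T$.
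\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{energy} and Young's inequality,
$\frac d{dt}\|w\|^2+\mu\|w\|_\cV^2\le2\mu\|w\|^2+\mu^{-1}\|f\|_{\cV^*}^2$.
Multiplying by $h$ and integrating gives (a).

By \eqref{Bbound} and \eqref{sob}, both $\mu^{-1}\|B(v,w)\|_{\cV^*}^2$ and
$\mu^{-1}\|B(w,v)\|_{\cV^*}^2$ are at most
\[
C\|v\|_{L^4}^2\|w\|\,\|w\|_\cV\le
\tfrac1{16}\big(\mu\|w\|_\cV^2+C_1\|v\|_{L^4}^4\|w\|^2\big)
\]
for a suitable $C_1$. Multiplying by $h$ and integrating gives (b).

Finally, \eqref{sob} shows that $\int_0^Th^2\|w\|_{L^4}^4\,ds\le C[w]_g^4$.
Since $h\le h^2/h(T)$, part (c) follows from \eqref{Bbound} and the
Cauchy-Schwarz inequality.
\end{proof}

\subsection{Pathwise uniqueness and perturbation of solutions}

\begin{proposition}\label{prop:uniq}
Two solutions on $[0,T]$ with the same initial datum coincide almost surely.
\end{proposition}

\begin{proof}
The difference $w=U-U'$ solves \eqref{lin} with $w_0=0$ and
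$f=B(U,w)+B(w,U')$. Take $g=C_1(\|U\|_{L^4}^4+\|U'\|_{L^4}^4)$. Parts (a) and
(b) of Lemma~\ref{lem:weight} give $[w]_g\le\frac12[w]_g<\infty$, so $w=0$.
\end{proof}

\begin{proposition}\label{prop:pert}
For every $R>0$ there is $\delta=\delta(R,T,\nu,D)>0$ with the following
property. Let $v$ be a solution on $[0,T]$ with
$\int_0^T\|v\|_{L^4}^4\,dt\le R$ almost surely. If $U_0$ is an
$\cF_0$-measurable $\cH$-valued random variable with $\|U_0-v(0)\|\le\delta$
almost surely, then there is a solution on $[0,T]$ starting from $U_0$.
\end{proposition}

\begin{proof}
Let $g=C_1\|v\|_{L^4}^4$. The adapted processes in $L^\infty(\Omega;X_T)$ form
a Banach space under the norm
$\tn w=\operatorname{ess\,sup}_{\Omega}\,[w]_g$. On this space define
\[
\Psi(w)=S\big(U_0-v(0),\ B(v,w)+B(w,v)+B(w,w)\big).
\]
The forcing lies in $L^\infty(\Omega;L^2(0,T;\cV^*))$ by \eqref{Bbound}, so
$\Psi$ is well defined. With $\Gamma=Ce^{\mu T+C_1R/2}$,
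Lemma~\ref{lem:weight} gives
\begin{align*}
\tn{\Psi(w)}&\le\delta+\tfrac12\tn w+\Gamma\tn w^2,\\
\tn{\Psi(w)-\Psi(w')}&\le\big(\tfrac12+\Gamma\tn w+\Gamma\tn{w'}\big)\tn{w-w'} .
\end{align*}
Choose $\delta=1/(32\Gamma)$. Then $\Psi$ maps the closed ball of radius
$4\delta$ into itself and has Lipschitz constant at most $3/4$ there. If $w$ is
its fixed point, then $U=v+w$ solves \eqref{ito} and $U(0)=U_0$.
\end{proof}

\section{Non-negativity and global well-posedness}\label{sec:global}

In the next three statements, $U$ is a solution on $[0,T]$ with admissible
initial datum.

\begin{lemma}\label{lem:pos}
Almost surely, $c_1(t)\ge0$ and $c_2(t)\ge0$ for all $t\le T$.
\end{lemma}

\begin{proof}
Write $r^-=\max\{-r,0\}$ and let
$\beta(r)=\frac16\big((r^-)^3-((r+1)^-)^3\big)$. This function is $C^2$,
vanishes on $[0,\infty)$, is positive elsewhere, and satisfies
\[
\beta''(r)=\min\{r^-,1\},\qquad r^2\beta''(r)\le6\beta(r).
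\]
(The inequality is an equality for $r\ge-1$. For $r\le-1$ the two sides differ
by $(2|r|-1)(|r|-1)\ge0$.) Apply Lemma~\ref{lem:ito} to $c=c_i$. The stochastic
integrands $\int b_j\cdot\nabla\beta(c)$ vanish, and the It\^o term
$\frac12\sum_j\int\beta''(c)(b_j\cdot\nabla c)^2$ cancels the corrector. The
advection term is $\int u\cdot\nabla(c\beta'(c)-\beta(c))=0$. What remains is
\begin{align*}
\frac d{dt}\int\beta(c)
&=-D\int\beta''(c)\big(|\nabla c|^2+z_ic\,\nabla\Phi\cdot\nabla c\big)\\
&\le\frac D4\int\beta''(c)\,c^2|\nabla\Phi|^2
\le\frac{3D}2\|\nabla\Phi\|_{L^\infty}^2\int\beta(c).
\end{align*}
By \eqref{sob}, $\|\nabla\Phi\|_{L^\infty}^2$ is integrable in time. Since
$\int\beta(c(0))=0$, Gronwall's lemma gives $\int\beta(c(t))=0$.
\end{proof}

\begin{proposition}\label{prop:apriori}
Almost surely, on $[0,T]$,
\begin{gather}
\|\bc(t)\|^2+2D\int_0^t\|\nabla\bc\|^2\,ds\le\|\bc(0)\|^2,\qquad
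\int_0^t\|\bc\|^4\,ds\le C\|\bc(0)\|^4,\label{cbound}\\
\frac{d\cE}{dt}+\mu\|\nabla\bU\|^2\le C\|\bc\|^4,\label{dE}\\
\cE(t)+\mu\int_0^t\|\nabla\bU\|^2\,ds\le\cE(0)+C\,\cE(0)^2 .\label{Ebound}
\end{gather}
\end{proposition}

\begin{proof}
The means are conserved, so \eqref{energy} and Lemma~\ref{lem:pos} give
\[
\frac d{dt}\|\bc\|^2+2D\|\nabla\bc\|^2
=-D\int\nabla\Phi\cdot\nabla(c_1^2-c_2^2)=-D\int\rho^2(c_1+c_2)\le0 .
\]
This proves the first bound in \eqref{cbound}. The second follows from it,
because $\|\bc\|^4\le\|\bc(0)\|^2\|\nabla\bc\|^2$. For the velocity,
\eqref{energy} and \eqref{sob} give
\begin{equation}\label{uenergy}
\frac d{dt}\|u\|^2+2\nu\|\nabla u\|^2=-2\ip{\rho\nabla\Phi}{u}
\le C\|\rho\|^2\|\nabla u\|\le\nu\|\nabla u\|^2+C\|\bc\|^4 .
\end{equation}
Adding the two estimates yields \eqref{dE}, and integrating yields
\eqref{Ebound}.
\end{proof}

The right side of \eqref{Ebound} is quartic in the data, whereas we assume only
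second moments. The integrability required in Definition~\ref{def} comes from
the electrostatic energy.

\begin{lemma}\label{lem:moment}
We have $\E\|U\|_{X_T}^2\le C_{T,b}\,\E\|U_0\|^2$.
\end{lemma}

\begin{proof}
By \eqref{cbound}, only $u$ needs to be estimated. Subtract the equations for
$c_1$ and $c_2$, and apply Lemma~\ref{lem:ito} with $\beta(r)=r^2$ to
$(-\Delta)^{-1/2}\rho$, whose norm is $\|\nabla\Phi\|$. This gives
\begin{align*}
d\|\nabla\Phi\|^2={}&\Big(2\ip{\rho\nabla\Phi}{u}-2D\|\rho\|^2
-2D\int(c_1+c_2)|\nabla\Phi|^2\Big)dt\\
&+\sum_j\Big(\|(-\Delta)^{-1/2}(b_j\cdot\nabla\rho)\|^2
-\ip{b_j\cdot\nabla\rho}{b_j\cdot\nabla\Phi}\Big)dt+dm,
\end{align*}
where $dm=-2\sum_j\ip{\rho}{b_j\cdot\nabla\Phi}\,dW^j$. Add the identity in
\eqref{uenergy}, so that the terms $\ip{\rho\nabla\Phi}{u}$ cancel. Using
Lemma~\ref{lem:pos} and $\|\nabla\Phi\|\le\|\rho\|\le\|\nabla\rho\|$, we find
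\[
\|u(t)\|^2+2\nu\int_0^t\|\nabla u\|^2\,ds
\le\|u_0\|^2+\|\rho(0)\|^2+C_b\int_0^t\|\nabla\rho\|^2\,ds+m_t .
\]
By \eqref{cbound}, the last integral is at most $C\|\bc(0)\|^2$, and the
quadratic variation of $m$ is at most
$C_b\int_0^T\|\rho\|^4\,ds\le C_b\|\bc(0)\|^4$. The Burkholder-Davis-Gundy
inequality gives $\E\sup_{t\le T}|m_t|\le C_b\,\E\|\bc(0)\|^2$, and the lemma
follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wp}]
Fix $T$, and suppose first that $\|U_0\|\le L$ almost surely. For every
$s\in[0,1]$ the datum $sU_0$ is admissible and bounded by $L$. By
\eqref{Ebound} and \eqref{sob}, any solution $v$ on $[0,T]$ starting from
$sU_0$ satisfies $\int_0^T\|v\|_{L^4}^4\,dt\le R$ almost surely, where $R$
depends only on $L,T,\nu,D$. Take the corresponding $\delta$ from
Proposition~\ref{prop:pert} and an integer $n\ge L/\delta$. The datum $0$ has
the solution $0$. Applying the proposition $n$ times, we obtain solutions on
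$[0,T]$ starting from $\frac1nU_0,\frac2nU_0,\dots,U_0$.

For general $U_0$, let $\Omega_n=\{n-1\le\|U_0\|<n\}\in\cF_0$, and let $U^n$ be
the solution starting from $\mathbf 1_{\Omega_n}U_0$. Then
$U=\sum_n\mathbf 1_{\Omega_n}U^n$ is a solution on $[0,T]$ starting from $U_0$.
It belongs to $L^2(\Omega;X_T)$ by Lemma~\ref{lem:moment}. By
Proposition~\ref{prop:uniq} it is unique, and the solutions for different $T$
fit together.
\end{proof}

\section{Enhanced dissipation}\label{sec:enh}

From now on the noise is \eqref{special}. For $M\in\mathbb N$, let $P$ be the
projection onto the Fourier modes $0<|l|\le M$.

\subsection{The action of the noise on low modes}

\begin{lemma}\label{lem:low}
Fix $M$ and $\kappa$. For all sufficiently large $N$, every $w\in\cV$ of mean
zero satisfies
\[
\sum_j\ip{\cL_j^2w}{Pw}\le-\frac\kappa4\|Pw\|^2,\qquad
\sum_j\|P\cL_jw\|^2\le\|w\|^2 .
\]
\end{lemma}

\begin{proof}
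The mean-zero part of the complexification of $\cH$ has the orthonormal basis
\[
\psi^0_l=(\sigma_l,0,0),\qquad\psi^1_l=(0,e_l,0),\qquad\psi^2_l=(0,0,e_l),
\qquad l\in\Z^2_0 .
\]
Let
$T_kU=(\Pi(\sigma_k\cdot\nabla u),\sigma_k\cdot\nabla c_1,\sigma_k\cdot\nabla c_2)$.
Take $0<|l|\le M<N\le|k|$ and $\alpha\in\{0,1,2\}$. Since $a_k\cdot k=0$ and
$\Pi(ae_{n})=(a\cdot a_n)\sigma_n$ for a constant vector $a$ and $n\in\Z^2_0$,
we have
\[
T_k\psi^\alpha_l=i\tau^\alpha_{k,l}\,\psi^\alpha_{k+l},\qquad
T_{-k}\psi^\alpha_{k+l}=i\tau^\alpha_{k,l}\,\psi^\alpha_l,
\]
where $\tau^0_{k,l}=(a_k\cdot l)(a_l\cdot a_{k+l})$ and
$\tau^1_{k,l}=\tau^2_{k,l}=a_k\cdot l$. By \eqref{special}, the $\cL_j$ are the
operators $\sqrt{2\kappa}\,\zeta_k(T_k+T_{-k})$ and
$i\sqrt{2\kappa}\,\zeta_k(T_k-T_{-k})$ with $k\in\Z^2_+$. Expanding the squares
gives
\begin{gather}
\sum_j\cL_j^2\psi^\alpha_l=4\kappa\sum_{k\in\Z_0^2}\zeta_k^2\,T_{-k}T_k\psi^\alpha_l
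=-4\kappa\,q^\alpha_l\,\psi^\alpha_l,\qquad
q^\alpha_l:=\sum_{k\in\Z_0^2}\zeta_k^2(\tau^\alpha_{k,l})^2,\label{diag}\\
\sum_j|\ip w{\cL_j\psi^\alpha_l}|^2
=4\kappa\sum_{k\in\Z_0^2}\zeta_k^2(\tau^\alpha_{k,l})^2|\ip w{\psi^\alpha_{k+l}}|^2
\le4\kappa M^2\max_k\zeta_k^2\,\|w\|^2,\label{bessel}
\end{gather}
where the last step is Bessel's inequality.

Let $\vartheta$ be the angle between $k$ and $l$. The directions of $k+l$ and
$k$ differ by $O(M/N)$, so
\[
(\tau^\alpha_{k,l})^2\ge(\tau^0_{k,l})^2
=|l|^2\big(\sin^2\vartheta\cos^2\vartheta+O(M/N)\big).
\]
By \eqref{zeta}, $\sum_k\zeta_k^2\sin^2\vartheta\cos^2\vartheta$ is a ratio of
two Riemann sums. Since $\chi$ is radial, it converges as $N\to\infty$ to
$\frac1{2\pi}\int_0^{2\pi}\sin^2\vartheta\cos^2\vartheta\,d\vartheta=\frac18$.
Only finitely many $l$ are involved, so for large $N$ all the $q^\alpha_l$ are
at least $1/16$. As $\cL_j^2$ is symmetric, \eqref{diag} gives the first
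inequality.

For the second, sum \eqref{bessel} over the finitely many pairs $(\alpha,l)$,
use \eqref{skew}, and note that $\max_k\zeta_k^2\to0$ as $N\to\infty$.
\end{proof}

\subsection{The supermartingale and the decay estimate}

\begin{proof}[Proof of Theorem~\ref{thm:ed}]
Choose the parameters in the following order:
\[
\Lambda=2p\lambda,\qquad \mu M^2\ge2\Lambda+2,\qquad \kappa=4\mu M^2,\qquad
N\text{ as in Lemma~\ref{lem:low}}.
\]
Put $\cE_M=\|P\bU\|^2$ and $\cG=\cE+\cE_M$, so that $\cE\le\cG\le2\cE$.

\emph{Step 1: A differential inequality for $\cG$.}
Since $\|\nabla\bU\|^2\ge M^2(\cE-\cE_M)$, estimate \eqref{dE} gives
\begin{equation}\label{high}
d\cE\le\big(-\mu M^2\cE+\mu M^2\cE_M+C\cE^2\big)\,dt .
\end{equation}
The finite-dimensional It\^o formula gives
\[
d\cE_M=\Big(2\ip{A\bU}{P\bU}+2\ip{B(U,U)}{P\bU}
+\sum_j\big(\ip{\cL_j^2\bU}{P\bU}+\|P\cL_j\bU\|^2\big)\Big)dt+d\cM,
\]
where $\cM$ is a continuous local martingale. The term containing $A$ is
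non-positive. By Lemma~\ref{lem:low}, the sum over $j$ is at most
$-\mu M^2\cE_M+\cE$. For the nonlinear term, insert $U=\bU+(0,\bar c,\bar c)$
in the definition of $B$ and use \eqref{Bbound}:
\[
2\ip{B(U,U)}{P\bU}=2\ip{B(\bU,\bU)}{P\bU}-2D\bar c\,\|P\rho\|^2
\le C_M\cE^{3/2}\le\cE+C_M\cE^2 .
\]
Here we used $\bar c\ge0$ and $\|P\bU\|_{W^{1,\infty}}\le C_M\|\bU\|$. When we
add \eqref{high}, the terms $\mu M^2\cE_M$ cancel, and we obtain
\begin{equation}\label{key}
d\cG\le\big(-(\mu M^2-2)\cE+C_M\cE^2\big)dt+d\cM
\le(-\Lambda+C_M\cE)\,\cG\,dt+d\cM .
\end{equation}

\emph{Step 2: The maximal inequality.}
On the event $\{\cE(0)=0\}$ we have $\cE\equiv0$ by \eqref{Ebound}, and there we
set $Z\equiv1$. Elsewhere let
\[
Z_t=1+\frac1{\cG(0)}\int_0^tY\,d\cM,\qquad
Y_t=\exp\Big(\Lambda t-C_M\int_0^t\cE\,ds\Big).
\]
By \eqref{key}, $0\le Y_t\,\cG(t)\le\cG(0)Z_t$. Hence $Z$ is a non-negative
continuous local martingale with $Z_0=1$. By optional stopping,
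$Z^*=\sup_{t\ge0}Z_t$ satisfies $\Pb(Z^*>r)\le1/r$. Therefore
$\Xi=(Z^*)^{1/(2p)}$ satisfies
\[
\E\,\Xi^p=\int_0^\infty\Pb(Z^*>r^2)\,dr\le1+\int_1^\infty r^{-2}\,dr=2 .
\]

\emph{Step 3: Conclusion.}
By \eqref{Ebound} and Poincar\'e's inequality,
$\int_0^\infty\cE\,ds\le C(1+\cE(0))^2$. We now have two bounds,
\[
\cE(t)\le2e^{C_M(1+\cE(0))^2}Z^*e^{-\Lambda t}\cE(0)
\qquad\text{and}\qquad \cE(t)\le(1+C\cE(0))\,\cE(0),
\]
the first from Step 2 and the second from \eqref{Ebound}. Since
$\min\{1,x\}\le x^{1/(2p)}$ for $x\ge0$, they give, for a suitable
$K=K(M,\nu,D)$,
\[
\cE(t)\le e^{K(1+\cE(0))^2}\min\{1,Z^*e^{-\Lambda t}\}\,\cE(0)
\le\Xi\,e^{K(1+\cE(0))^2}e^{-\lambda t}\,\cE(0). \qedhere
\]
\end{proof}

\appendix
\section{Linear theory and It\^o's formula}

The following classical theorem is the linear case of \cite{KR}; see also
\cite[Theorems 4.2.4 and 4.2.5]{PR}.

\begin{theorem}\label{thm:lin}
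Let $\cV\subset\cH\subset\cV^*$ be a Gelfand triple of separable Hilbert
spaces. Let $\mathcal A:\cV\to\cV^*$ and $(\cL_j)_j:\cV\to\ell^2(\cH)$ be
bounded linear maps such that, for some $a,a'>0$,
\[
2\ip{\mathcal Aw}{w}+\sum_j\|\cL_jw\|_\cH^2\le-a\|w\|_\cV^2+a'\|w\|_\cH^2,
\qquad w\in\cV .
\]
Then for every $\cF_0$-measurable $w_0\in L^2(\Omega;\cH)$ and every
progressively measurable $f\in L^2(\Omega\times(0,T);\cV^*)$, the equation
$dw=(\mathcal Aw+f)\,dt+\sum_j\cL_jw\,dW^j$, $w(0)=w_0$, has a unique adapted
solution in $L^2\big(\Omega;C([0,T];\cH)\cap L^2(0,T;\cV)\big)$.
\end{theorem}

For \eqref{lin} we take $\mathcal A=A+\frac12\sum_j\cL_j^2$. Boundedness
follows from \eqref{noise}. By \eqref{skew}, the left side of the coercivity
condition equals $2\ip{Aw}{w}\le-2\mu\|w\|_\cV^2+2\mu\|w\|^2$.

The next formula is also known, see \cite{Kr}, but on the torus its proof takes
only a few lines. We apply it to the Cartesian components of the velocity as
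well, viewing $f\in V^*$ as the element $f\circ\Pi$ of $H^{-1}$.

\begin{lemma}\label{lem:ito}
Let $w$ be an adapted process with paths in $C([0,T];L^2)\cap L^2(0,T;H^1)$.
Suppose that $dw=f\,dt+\sum_j\eta_j\,dW^j$, where $f,\eta_j$ are progressively
measurable and $\int_0^T(\|f\|_{H^{-1}}^2+\sum_j\|\eta_j\|^2)\,dt<\infty$
almost surely. If $\beta\in C^2(\mathbb R)$ and $\beta''$ is bounded, then
\[
d\int\beta(w)=\Big(\ip f{\beta'(w)}+\frac12\sum_j\int\beta''(w)\,\eta_j^2\Big)dt
+\sum_j\ip{\eta_j}{\beta'(w)}\,dW^j .
\]
\end{lemma}

\begin{proof}
Let $Q_n$ be the projection onto the modes $|k|\le n$. By the
finite-dimensional It\^o formula, the identity holds for
$(Q_nw,Q_nf,Q_n\eta_j)$. On almost every path, $Q_nw\to w$ in
$C([0,T];L^2)\cap L^2(0,T;H^1)$, $Q_nf\to f$ in $L^2(0,T;H^{-1})$, and
$(Q_n\eta_j)_j\to(\eta_j)_j$ in $L^2(0,T;\ell^2(L^2))$. Consequently
$\beta''(Q_nw)\to\beta''(w)$ boundedly and in measure, and
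$\beta'(Q_nw)\to\beta'(w)$ in $C([0,T];L^2)\cap L^2(0,T;H^1)$. So the left side
and the drift converge almost surely. The stochastic integrands converge in
$L^2(0,T;\ell^2)$ almost surely, hence the stochastic integrals converge in
probability, uniformly on $[0,T]$.
\end{proof}

\end{document}
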